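\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\M}{\mathscr M}
\newcommand{\bE}{\mathbf E}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Representation theorems for non-separable normed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
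\begin{abstract}
Di Marino, Lu\v{c}i\'c and Pasqualetto proved that every countably-generated normed $L^0$-module is the space of sections of a measurable bundle of subspaces of a fixed Banach space. We treat arbitrary modules. Over any $\sigma$-finite measure space, complete or not, every normed module is the space of sections of a measurable bundle of \emph{quotients} of a fixed space $\ell^1(I)$, and a Serre--Swan theorem holds. Bundles of \emph{subspaces} represent all modules with $\kappa$ generators if and only if $\kappa$ is countable or the measure is purely atomic. The counterexamples can be uniformly convex, duals of separable modules, or cotangent modules of compact metric measure spaces. Allowing scalarly measurable sections does not remove the obstruction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Normed $L^0$-modules are the language of Gigli's differential calculus on metric measure spaces \cite{Gigli}. They also appear as randomly normed spaces \cite{HLR} and as Banach--Kantorovich spaces \cite{Kusraev}. One pictures such a module as the space of sections of a family of Banach spaces. Extending \cite{LP}, Di Marino, Lu\v{c}i\'c and Pasqualetto gave this picture a very concrete form \cite[Theorems 4.13 and 4.15]{DMLP}. Let $(\X,\Sigma,\mm)$ be complete and $\sigma$-finite, and let $\B$ be a universal separable Banach space. Then every \emph{countably-generated} normed $L^0(\mm)$-module is the space $\Gamma(\bE)$ of all measurable selectors of a weakly measurable map $\bE$ from $\X$ to the closed subspaces of $\B$. Moreover, $\Gamma$ is an equivalence of categories.

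For arbitrary modules, a more abstract representation is available from the work of Gutman \cite{Gutman} and of Gigli, Lu\v{c}i\'c and Pasqualetto \cite{GLP}. There the fibres are unrelated Banach spaces, and measurability is defined by a family of test sections that is part of the data. The fibres obtained from a lifting do not in general fit into the ambient space (see the introduction of \cite{CLP}), but other fibres might. This leaves the following question.
\begin{equation}\label{eq:question}
\text{Can every normed module be represented by a bundle in a fixed Banach space?}
\end{equation}
We show that the answer is yes for bundles of quotients and no for bundles of subspaces, and we determine exactly where the latter fail.

\subsection*{Representation via quotients}
In \S\ref{s:quot} we remove both countable generation and completeness of the measure. Theorem \ref{thm:quot} states that every module with $\kappa\geq\aleph_0$ generators is the space of sections of a bundle $x\mapsto\ell^1(\kappa)/\bN(x)$. No test sections are prescribed: sections are just strongly measurable maps into $\ell^1(\kappa)$, taken modulo $\bN$. Theorem \ref{thm:SS} is a Serre--Swan theorem for the category of all normed modules. For complete measures, Theorem \ref{thm:dual} identifies the dual module with the weakly$^*$ measurable sections of $\bN^\perp\subseteq\ell^\infty(\kappa)$. For countable $\kappa$, this is the description of duals inside $\ell^\infty$ that is asked for in \cite[Problem 4.16]{DMLP}.

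This part refines the lifting constructions of \cite{Gutman,DMLP,GLP}. For complete measures, the existence of some bundle and its duality theory are already contained in those works; see also \cite{VW} for duals of separable fields. Continuous bundles were written as quotients of trivial ones in \cite{RS}. To dispense with completeness we use a lower density instead of a lifting. Borel liftings need not exist, even for the Lebesgue measure \cite{Shelah}.

\subsection*{Representation via embedding}
Our main results are in \S\ref{s:sub}. Call a module \emph{representable} if it is of the form $\Gamma(\bE)$ for a bundle $\bE$ of subspaces of some Banach space, of any size. Theorem \ref{thm:char} characterises these modules intrinsically. Theorem \ref{thm:main} then gives the exact range of validity of the theorem of \cite{DMLP}:
\begin{quote}\itshape
All normed $L^0(\mm)$-modules with at most $\kappa$ generators are representable if and only if $\kappa$ is countable or $\mm$ is purely atomic.
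\end{quote}
The failure occurs with $\aleph_1$ generators and needs no additional set-theoretic axiom. It persists under every equivalent renorming of the module. It also occurs as close to Hilbert modules as the inequality
\begin{equation}\label{eq:Cq}\tag{$C_q$}
2\big(|v|^q+|w|^q\big)^{2/q}\leq|v+w|^2+|v-w|^2
\end{equation}
allows: modules satisfying $(C_2)$ are representable, while for each $q>2$ there is a counterexample satisfying \eqref{eq:Cq}.

In a separable space, Borel and scalar measurability coincide, so \eqref{eq:question} could also be read with scalarly measurable sections. Theorem \ref{thm:scalar} shows that the answer is again negative on every metric measure space that is not purely atomic.

We know of no earlier module that fails to embed into a Lebesgue--Bochner space. The closest results come from set theory. In Boolean-valued terms \cite{Kusraev}, a module is a Banach space in a random real extension, and Lebesgue--Bochner spaces are the completions of ground-model spaces. D\v{z}amonja \cite{Dzamonja} proved that a Cohen real adds a space of density $\aleph_1$ that embeds into no ground-model space of that density. Other forcings are treated in \cite{BK,BMR}. Our examples compose a colouring of pairs with a random sequence, a device that goes back to Todor\v{c}evi\'c \cite{Todorcevic} in the Cohen case. The proofs below use no forcing.

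\subsection*{Duals and cotangent modules}
In \S\ref{s:cot} we show that the obstruction is present in natural modules. The dual of $L^0(\mm;\ell^1)$ is not representable unless $\mm$ is purely atomic. There is also a compact metric measure space whose cotangent module is not representable. Hence the separability of the Sobolev space cannot be dropped from the construction of the cotangent bundle in \cite{DMLP}.

\section{Preliminaries}

Throughout, $(\X,\Sigma,\mm)$ is a $\sigma$-finite measure space with $\mm(\X)>0$, and scalars are real. Relations between elements of $L^0(\mm)$ hold $\mm$-a.e. We often use that essential suprema and infima are attained along countable subfamilies.

\subsection{Normed modules and bundles}
A \emph{pointwise seminorm} on an $L^0(\mm)$-module is a map $\pi$ into $L^0(\mm)^+$ with $\pi(v+w)\leq\pi(v)+\pi(w)$ and $\pi(fv)=|f|\pi(v)$. A \emph{normed module} is an $L^0(\mm)$-module $\M$ with a pointwise seminorm $|\cdot|$ that vanishes only at $0$ and that is complete for convergence in measure. Its elements can be glued along countable measurable partitions. A set \emph{generates} $\M$ if it spans a dense submodule. Morphisms are $L^0(\mm)$-linear maps with $|\Phi v|\leq|v|$. The dual $\M^*$ consists of the $L^0(\mm)$-linear maps $\omega\colon\M\to L^0(\mm)$ such that $|\omega(v)|\leq g|v|$ for some $g\in L^0(\mm)$, and $|\omega|$ is the least such $g$. See \cite{Gigli,DMLP}.

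An $L^0(\mm)$-linear map $J$ is a \emph{bi-Lipschitz embedding} if there is $g\in L^0(\mm)$, $g\geq1$, with
\begin{equation}\label{eq:bilip}
g^{-1}|v|\leq|Jv|\leq g|v|\quad\text{for every }v.
\end{equation}
It is an \emph{isometric embedding} if $g=1$. The symbol $\cong$ means isometrically isomorphic.

Let $\B$ be a Banach space and ${\rm Gr}(\B)$ the set of its closed subspaces. A map $s\colon\X\to\B$ is \emph{strongly measurable} if it is measurable and has separable range. Such a map is a uniform limit of countably-valued measurable maps. The classes of strongly measurable maps form the normed module $L^0(\mm;\B)$. We identify $b\in\B$ with a constant map.

\begin{definition}[Banach $\B$-bundle]
A \emph{Banach $\B$-bundle} is a map $\bE\colon\X\to{\rm Gr}(\B)$ that is \emph{weakly measurable}, that is, $\{x:\bE(x)\cap U\neq\emptyset\}\in\Sigma$ for every open $U\subseteq\B$. We denote by $\Gamma(\bE)$ the closed submodule of those $s\in L^0(\mm;\B)$ with $s(x)\in\bE(x)$ for a.e.\ $x$. A normed module is \emph{representable} if it is isometrically isomorphic to $\Gamma(\bE)$ for some $\B$ and some $\bE$.
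\end{definition}

For a universal separable $\B$ these are the definitions of \cite{DMLP}. For Radon measures, asking for separable range is no restriction, since measurable maps into metric spaces are essentially separably valued \cite[\S451]{Fremlin}.

\subsection{Lower densities}
A \emph{lower density} is a map $\phi\colon\Sigma\to\Sigma$ such that $\phi(A)$ depends only on the a.e.\ class of $A$ and belongs to that class, and such that
\[
\phi(\emptyset)=\emptyset,\qquad\phi(\X)=\X,\qquad\phi(A\cap B)=\phi(A)\cap\phi(B).
\]
Every non-zero $\sigma$-finite measure space, complete or not, has a lower density (\cite{GvW}, \cite[341H]{Fremlin}). We fix one. The \emph{upper limit} of $f\in L^0(\mm)^+$ is the everywhere defined function
\[
f^\phi(x):=\inf\big\{r>0:x\in\phi(\{f<r\})\big\}\in[0,+\infty].
\]

\begin{lemma}\label{lem:density}
The following hold.
\begin{itemize}
\item[\rm i)] $f^\phi$ is a measurable representative of $f$. For every $x$, the map $f\mapsto f^\phi(x)$ is monotone, subadditive and positively homogeneous, and it preserves constants. If $f=0$ a.e.\ on $A$, then $f^\phi=0$ on $\phi(A)$.
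\item[\rm ii)] If $\mm$ is complete, then any union of sets of the form $\{f^\phi<c\}$ is measurable, and it is covered up to a null set by countably many of them.
\end{itemize}
\end{lemma}
\begin{proof}
i) Since $\phi$ is monotone, we have $\{f^\phi<c\}=\bigcup_{r\in\Q\cap(0,c)}\phi(\{f<r\})$. This gives the first claim. Subadditivity follows from $\phi(\{f<r\})\cap\phi(\{g<r'\})\subseteq\phi(\{f+g<r+r'\})$, and the rest is immediate.

ii) By the formula above, it suffices to consider a union of sets $\phi(A_i)$. Choose a countable set $C$ of indices such that $A:=\bigcup_{i\in C}A_i$ contains every $A_i$ up to a null set. Then $\bigcup_{i\in C}\phi(A_i)\subseteq\bigcup_i\phi(A_i)\subseteq\phi(A)$, and the two outer sets differ by a null set.
\end{proof}

\begin{lemma}\label{lem:px}
Let $\pi$ be a pointwise seminorm on $L^0(\mm;\B)$ with $\pi(s)\leq|s|$. Then, for every $x\in\X$, the formula $p_x(b):=\pi(b)^\phi(x)$ defines a seminorm $p_x\leq\|\cdot\|$ on $\B$. For every strongly measurable $s$, the function $x\mapsto p_x(s(x))$ is a measurable representative of $\pi(s)$.
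\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:density} i). The second holds for countably-valued $s$, because $\pi(s)=\pi(b)$ a.e.\ on $\{s=b\}$. It passes to uniform limits, since $p_x\leq\|\cdot\|$ and $\pi\leq|\cdot|$.
\end{proof}

\section{Representation of normed modules via quotients}\label{s:quot}

\subsection{Quotient bundles}
\begin{definition}[Quotient bundle]
A \emph{quotient bundle} $\bQ$ modelled on $\ell^1(I)$ is given by a map $\bN\colon\X\to{\rm Gr}(\ell^1(I))$ such that
\[
x\longmapsto\|a\|_x:={\rm dist}\big(a,\bN(x)\big)
\]
is measurable for every $a\in\ell^1(I)$. Its fibres are $\bQ(x):=\ell^1(I)/\bN(x)$. The module $\Gamma(\bQ)$ consists of the strongly measurable maps $s\colon\X\to\ell^1(I)$, two of them being identified if their difference lies in $\bN(x)$ for a.e.\ $x$. Its pointwise norm is $|s|(x):=\|s(x)\|_x$.
\end{definition}

We do not claim that $\Gamma(\bQ)$ is complete for every $\bQ$.

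\begin{theorem}[Representation theorem]\label{thm:quot}
Let $\kappa$ be an infinite cardinal and $\M$ a normed module with at most $\kappa$ generators. Then $\M\cong\Gamma(\bQ)$ for a quotient bundle $\bQ$ modelled on $\ell^1(I)$, with $I$ of cardinality at most $\kappa$. If $\mm$ is complete, then $\bN$ is also weakly measurable.
\end{theorem}
\begin{proof}
\textsc{Step 1.} Put $\tau(v):=(1\vee|v|)^{-1}v$. As $v$ and $\tau(v)$ span the same submodule, there is a generating $\Q$-linear subspace $V\subseteq\M$ of cardinality at most $\kappa$, with $\tau(V)\subseteq V$ and $|v|\in L^\infty(\mm)$ for all $v\in V$. Let $I:=\{w\in V:|w|\leq1\}$, let $(e_w)_{w\in I}$ be the basis of $\ell^1(I)$, and define
\[
P\colon L^0(\mm;\ell^1(I))\to\M,\qquad Ps:=\sum_{w\in I}s_w\,w.
\]
Only countably many coordinates $s_w$ are non-zero, and $|Ps|\leq|s|$. For $v\in V$ and rational $r>0$, set $a_{v,r}:=r\,e_{\tau(v/r)}$. Then
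\begin{equation}\label{eq:avr}
\|a_{v,r}\|=r,\qquad|v-Pa_{v,r}|=0\ \text{ a.e.\ on }\{|v|<r\}.
\end{equation}
Apply Lemma \ref{lem:px} to $\pi(s):=|Ps|$, and set $\bN(x):=\ker p_x$.

\textsc{Step 2.} We show that $p_x(a)={\rm dist}(a,\bN(x))$ for \emph{every} $x$ and $a$. The inequality $\leq$ is clear. Given $\eps>0$, choose a finitely supported rational vector $a_0$ with $\|a-a_0\|<\eps/2$, and a rational $r$ with $p_x(a_0)<r<p_x(a)+\eps$. Then $v:=Pa_0\in V$ and $x\in\phi(\{|v|<r\})$. By \eqref{eq:avr} and Lemma \ref{lem:density} i), we get $p_x(a_0-a_{v,r})=0$. Thus $a_1:=a_{v,r}$ satisfies
\[
\|a_1\|\leq p_x(a)+\eps,\qquad p_x(a-a_1)\leq\eps.
\]
Use this with $\eps/2$ for $a$, then with $\eps/4$ for $a-a_1$, and so on. We obtain vectors $a_k$ with $\sum_k\|a_k\|\leq p_x(a)+2\eps$ and $a-\sum_ka_k\in\bN(x)$. This proves the claim.

Hence $\bN$ defines a quotient bundle $\bQ$ with $\|\cdot\|_x=p_x$. By Lemma \ref{lem:px}, $P$ induces an isometric embedding $\Gamma(\bQ)\to\M$.

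\textsc{Step 3.} We show that
\begin{equation}\label{eq:onto}
\text{for all }u\in\M\text{ and }\eps>0\text{ there is }s\text{ with }Ps=u\text{ and }|s|\leq|u|+3\eps,
\end{equation}
where $|s|$ is the norm of $L^0(\mm;\ell^1(I))$. The elements $u$ with $\essinf_{v\in V}|u-v|=0$ form a closed submodule containing $V$, so they exhaust $\M$. Therefore there are a partition $(A_n)$ of $\X$, elements $v_n\in V$ and rationals $r_n>0$ such that $|u-v_n|<\eps$ and $|v_n|<r_n<|u|+2\eps$ a.e.\ on $A_n$. Put $s_1:=a_{v_n,r_n}$ on $A_n$. By \eqref{eq:avr}, $|s_1|\leq|u|+2\eps$ and $|u-Ps_1|\leq\eps$. Iterating with $\eps/2,\eps/4,\dots$ as in Step 2 gives \eqref{eq:onto}. Thus $\Gamma(\bQ)\cong\M$.

\textsc{Step 4.} Let $\mm$ be complete and $U\subseteq\ell^1(I)$ open. For $a\in U$, pick $r_a>0$ such that the open ball of centre $a$ and radius $r_a$ lies in $U$. By Step 2,
\[
\{x:\bN(x)\cap U\neq\emptyset\}=\bigcup_{a\in U}\{x:p_x(a)<r_a\},
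\]
and this set is measurable by Lemma \ref{lem:density} ii).
\end{proof}

\subsection{The section functor}
The following class of bundles plays the role of Gutman's liftable bundles \cite{Gutman}.

\begin{definition}[Regular bundle]
A quotient bundle $\bQ$ is \emph{$\phi$-regular} if:
\begin{itemize}
\item[\rm a)] for every $a\in\ell^1(I)$, the function $x\mapsto\|a\|_x$ coincides everywhere with its upper limit;
\item[\rm b)] every $s\in\Gamma(\bQ)$ with $|s|\leq1$ is represented by a constant $a\in\ell^1(I)$ with $\|a\|\leq1$.
\end{itemize}
A \emph{morphism} $\varphi\colon\bQ\to\bQ'$ is a family of linear contractions $\varphi_x\colon\bQ(x)\to\bQ'(x)$, $x\in\X$, such that for each $a\in\ell^1(I)$ there is $a'\in\ell^1(I')$ with $\varphi_x(a+\bN(x))=a'+\bN'(x)$ for all $x$.
\end{definition}

By b), every section of a $\phi$-regular bundle can be written as $s=|s|\,a$ with $\|a\|\leq1$. This has two consequences. First, $\Gamma(\bQ)$ is complete: if $s_n=|s_n|\,a_n$ and $\sum_n|s_n|<\infty$ a.e., then $\sum_n|s_n|\,a_n$ converges in $L^0(\mm;\ell^1(I))$. Second, applying a morphism $\varphi$ fibrewise to $s=|s|\,a$ gives the section $|s|\,a'$. So $\Gamma$ is a functor.

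\begin{theorem}[Serre--Swan theorem]\label{thm:SS}
The functor $\Gamma$ is an equivalence between the category of $\phi$-regular quotient bundles and the category of all normed $L^0(\mm)$-modules.
\end{theorem}
\begin{proof}
Given $\M$, run the proof of Theorem \ref{thm:quot} with $V:=\{v\in\M:|v|\in L^\infty(\mm)\}$. Then a) holds because $\|a\|_x=|Pa|^\phi(x)$, and b) holds with $a:=e_{Ps}$. So $\Gamma$ is essentially surjective.

By a), two constants that define the same section have the same image in every fibre. Hence $\Gamma$ is faithful.

Finally, let $\Phi\colon\Gamma(\bQ)\to\Gamma(\bQ')$ be a morphism. For $a\in\ell^1(I)$, property b) gives a constant $a'$ representing $\Phi(a)$. We have $\|a'\|_x\leq\|a\|_x$ a.e., hence everywhere by a). Also by a), the map $a\mapsto a'$ is linear modulo each $\bN'(x)$. So $\varphi_x(a+\bN(x)):=a'+\bN'(x)$ defines a morphism. The maps $\Gamma(\varphi)$ and $\Phi$ agree on constants, hence on all sections.
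\end{proof}

\subsection{Duals}
Let $\Gamma_{w^*}(\bN^\perp)$ be the module of maps $\eta\colon\X\to\ell^\infty(I)$ that have measurable coordinates and satisfy $\eta(x)\in\bN(x)^\perp$ for every $x$. Two maps are identified if each coordinate agrees a.e., and $|\eta|:=\esssup_{w\in I}|\eta_w|$. For countable $I$, this means a.e.\ equality and $|\eta|(x)=\|\eta(x)\|_{\ell^\infty}$.

If $\mm$ is complete, we can take $\phi$ to be a lifting. It induces a positive, multiplicative, linear isometry $\mathcal L$ from $L^\infty(\mm)$ into the bounded measurable functions, which selects representatives and satisfies $\mathcal L(\chi_A)=\chi_{\phi(A)}$ \cite[\S2.1]{DMLP}. In particular $|\mathcal Lf|\leq r$ on $\phi(\{|f|<r\})$, so $|\mathcal Lf|\leq|f|^\phi$.

\begin{theorem}[Representation of duals]\label{thm:dual}
Let $\mm$ be complete and $\phi$ a lifting, and let $\bN$ be constructed from $\M$ as in Theorem \ref{thm:quot}. Then $\M^*\cong\Gamma_{w^*}(\bN^\perp)$.
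\end{theorem}
\begin{proof}
Send $\omega\in\M^*$ to $(\omega(w))_{w\in I}$. By \eqref{eq:onto}, $|\omega|=\esssup_{w\in I}|\omega(w)|$. Write $\omega=h\,\omega_0$, with $h\colon\X\to\R$ measurable and $|\omega_0|\leq1$, and set $\eta_w:=h\,\mathcal L(\omega_0(w))$. For all $a\in\ell^1(I)$ and $x\in\X$,
\[
|\langle\eta(x),a\rangle|=\big|h(x)\,\mathcal L(\omega_0(Pa))(x)\big|\leq|h(x)|\,p_x(a).
\]
So $\eta(x)\in\bN(x)^\perp$, and $\eta$ represents $(\omega(w))_w$.

Conversely, let $\eta\in\Gamma_{w^*}(\bN^\perp)$. For $s\in L^0(\mm;\ell^1(I))$, the function $\langle\eta,s\rangle$ is measurable, is bounded by $|\eta||s|$, and vanishes a.e.\ if $Ps=0$. By \eqref{eq:onto}, the formula $\omega(Ps):=\langle\eta,s\rangle$ defines $\omega\in\M^*$ with $\omega(w)=\eta_w$.
\end{proof}

\section{Representation of normed modules via embedding}\label{s:sub}

In this section $\mm$ is complete.

\subsection{Representable modules}
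Condition b) below is Grothendieck's equimeasurability \cite{Grothendieck}.

\begin{theorem}[Characterisation]\label{thm:char}
For a normed module $\M$, the following are equivalent:
\begin{itemize}
\item[\rm i)] $\M\cong\Gamma(\bE)$ for a Banach $\B$-bundle $\bE$, for some Banach space $\B$.
\item[\rm ii)] $\M$ embeds isometrically into $L^0(\mm;\B)$, for some Banach space $\B$.
\item[\rm iii)] There is $\Omega\subseteq\M^*$ such that, for every $v\in\M$:
\begin{itemize}
\item[\rm a)] $|v|=\esssup_{\omega\in\Omega}|\omega(v)|$;
\item[\rm b)] for each $\eps>0$ there is a countable measurable partition of $\X$ on whose members all the functions $\omega(v)$, $\omega\in\Omega$, have essential oscillation at most $\eps$.
\end{itemize}
\end{itemize}
The same space $\B$ can be used in {\rm i)} and {\rm ii)}.
\end{theorem}
\begin{proof}
The implication i)$\Rightarrow$ii) is trivial.

ii)$\Rightarrow$i). Regard $\M$ as a closed submodule of $L^0(\mm;\B)$, and put $\pi(s):=\essinf_{v\in\M}|s-v|$. This is a pointwise seminorm, and by glueing it vanishes exactly on $\M$. Let $p_x$ be given by Lemma \ref{lem:px}, and set $\bE(x):=\ker p_x$. By that lemma, $s(x)\in\bE(x)$ a.e.\ if and only if $s\in\M$.

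It remains to show that $S:=\{x:\bE(x)\cap U\neq\emptyset\}$ is measurable for every open $U$. For $b\in U$, choose $r_b>0$ such that the open ball of centre $b$ and radius $r_b$ lies in $U$. Put $G_b:=\{x:p_x(b)<r_b\}$ and $G:=\bigcup_{b\in U}G_b$. Then $S\subseteq G$. For fixed $b$, there are $v_n\in\M$ with $\pi(b)=\inf_n|b-v_n|$, and $v_n(x)\in\bE(x)$ a.e. Hence almost every point of $G_b$ lies in $S$. By Lemma \ref{lem:density} ii), $G$ is measurable and $G\setminus S$ is null. So $S\in\Sigma$.

ii)$\Rightarrow$iii). Take the functionals $v\mapsto\eta\circ v$, with $\eta$ in the unit ball of $\B'$. Both a) and b) hold because $v$ has separable range.

iii)$\Rightarrow$ii). Let $\B:=\ell^\infty(\Omega)$ and $v\in\M$. Take the partition given by b) for $\eps=2^{-k}$. On each of its non-null members $A$, let $s_k$ be the constant $(\esssup_A\omega(v))_{\omega\in\Omega}$. This vector is bounded by a) and b). We have $|s_k-s_{k+1}|\leq2^{1-k}$ a.e., so $s_k$ converges to some $Jv\in L^0(\mm;\B)$, whose $\omega$-th coordinate is $\omega(v)$. A separable subspace of $\ell^\infty(\Omega)$ is normed by countably many coordinates. Hence $|Jv|=|v|$, and an element of $L^0(\mm;\B)$ is determined by the classes of its coordinates. The latter fact shows that $J$ is $L^0(\mm)$-linear.
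\end{proof}

For countably-generated modules, the only condition is that the fibres fit into $\B$. Together with the Banach--Mazur theorem, the next statement recovers \cite[Theorem 4.13]{DMLP}.

\begin{proposition}\label{prop:countable}
Let $\M\cong\Gamma(\bQ)$ with $I$ countable, and let $\B$ be separable. Then $\M\cong\Gamma(\bE)$ for a Banach $\B$-bundle $\bE$ if and only if $\bQ(x)$ embeds linearly and isometrically into $\B$ for a.e.\ $x$.
\end{proposition}
\begin{proof}
Let $R$ be the set of all $(x,(b_w)_w)\in\X\times\B^I$ such that $\|\sum_wa_wb_w\|=\|a\|_x$ for every finitely supported rational $a$. Then $R\in\Sigma\otimes\mathscr B(\B^I)$, and the section $R_x$ is non-empty exactly when $\bQ(x)$ embeds into $\B$. An isometric embedding $J\colon\Gamma(\bQ)\to L^0(\mm;\B)$ gives $(Je_w(x))_w\in R_x$ for a.e.\ $x$.

Conversely, suppose that $R_x\neq\emptyset$ a.e. As $\B^I$ is Polish, Aumann's selection theorem \cite[Chapter 18]{AB} gives measurable maps $b_w$ with $(b_w(x))_w\in R_x$ a.e. Then $s\mapsto\sum_ws_wb_w$ is an isometric embedding of $\Gamma(\bQ)$, and Theorem \ref{thm:char} applies.
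\end{proof}

\subsection{An obstruction}
A \emph{coin-tossing system} consists of a probability measure $\mu\ll\mm$ on $\Sigma$, measurable functions $\xi_l\colon\X\to\{0,1\}$ for $l\in\N$, and $\sigma$-algebras $\mathcal A_1\subseteq\mathcal A_2\subseteq\dots\subseteq\Sigma$, with the following properties under $\mu$:
\begin{itemize}
\item the $\xi_l$ are independent and uniformly distributed;
\item $(\xi_l)_{l\geq k}$ is independent of $\mathcal A_k$ for every $k$;
\item every set in $\Sigma$ can be approximated in measure by sets in $\bigcup_k\mathcal A_k$.
\end{itemize}
Such a system exists whenever $\mm$ is not purely atomic. Indeed, by Maharam's theorem \cite[\S\S331--332]{Fremlin}, some normalised restriction $\mu$ of $\mm$ has the measure algebra of $\{0,1\}^\Lambda$, with $\Lambda\supseteq\N$. Let the $\xi_l$ correspond to the coordinates in $\N$, and let $\mathcal A_k$ be generated by all coordinates except the $\xi_l$ with $l\geq k$.

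For distinct $s,t\in\{0,1\}^\N$, let $\Delta(s,t)$ be the first index at which they differ. We call $t_1,\dots,t_n$ a \emph{comb} with levels $l_1<\dots<l_{n-1}$ if $\Delta(t_i,t_j)=l_i$ whenever $i<j$. Its \emph{cells} are the $2^{n-1}$ sets obtained by prescribing the values of $\xi_{l_1},\dots,\xi_{l_{n-1}}$.

\begin{lemma}\label{lem:comb}
Let $T\subseteq\{0,1\}^\N$ be uncountable, let $\mu(A_t)>0$ for all $t\in T$, and let $n\geq2$. Then there is a comb $t_1,\dots,t_n\in T$ such that $A_{t_1}\cap\dots\cap A_{t_n}$ meets each of its cells in a set of positive $\mu$-measure.
\end{lemma}
\begin{proof}
After passing to an uncountable subset of $T$, we have $\mu(A_t)\geq2\alpha$ for some $\alpha>0$. Put $\delta:=2^{-n-1}\alpha^n/n$. After passing to a further uncountable subset, there are one $k$ and sets $Z_t\in\mathcal A_k$ with $\mu(Z_t\triangle A_t)<\delta$. In particular $\mu(Z_t)\geq\alpha$.

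By compactness, there are $s_1,s_2,\ldots\in T$ and $t_*\in\{0,1\}^\N$ with $k\leq\Delta(s_1,t_*)<\Delta(s_2,t_*)<\cdots$. Then $\Delta(s_i,s_j)=\Delta(s_i,t_*)$ for $i<j$. So any $n$ terms of this sequence form a comb whose levels are at least $k$. By Jensen's inequality,
\[
\frac1{N^n}\sum_{j_1,\dots,j_n\leq N}\mu\big(Z_{s_{j_1}}\cap\dots\cap Z_{s_{j_n}}\big)=\int\Big(\frac1N\sum_{j\leq N}\chi_{Z_{s_j}}\Big)^n\d\mu\geq\alpha^n.
\]
Tuples with a repeated index contribute at most $n^2/N$. Taking $N$ large, we find a comb $t_1,\dots,t_n$ with $\mu(\bigcap_iZ_{t_i})\geq\alpha^n/2$. Each of its cells $C$ has measure $2^{1-n}$ and is independent of $\mathcal A_k$. Hence $\mu(C\cap\bigcap_iA_{t_i})\geq2^{-n}\alpha^n-n\delta>0$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $T\subseteq\{0,1\}^\N$ be uncountable and $(v_t)_{t\in T}\subseteq\M$. Let $\alpha_n\geq1$ and $\beta_n$, for $n$ even, satisfy $\beta_n/\alpha_n\to\infty$. Suppose that, for every comb $t_1,\dots,t_n\in T$ of even length, the function
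\[
\Big|\sum_{i=1}^n(-1)^iv_{t_i}\Big|
\]
is at most $\alpha_n$ a.e.\ on one cell and at least $\beta_n$ a.e.\ on another. Then $\M$ has no bi-Lipschitz embedding into $L^0(\mm;\B)$, for any Banach space $\B$.
\end{proposition}
\begin{proof}
Suppose that $J$ satisfies \eqref{eq:bilip}. Choose $L$ with $\mu(\{g\leq L\})>0$, and fix an even $n$. Each $Jv_t$ has separable range. So there are $b_t\in\B$ and $A_t\subseteq\{g\leq L\}$ with $\mu(A_t)>0$ and $|Jv_t-b_t|\leq1/n$ on $A_t$. Take the comb given by Lemma \ref{lem:comb}, and put $v:=\sum_i(-1)^iv_{t_i}$ and $b:=\sum_i(-1)^ib_{t_i}$.

On $\bigcap_iA_{t_i}$ we have $|Jv-b|\leq1$. This set meets both of the given cells in positive measure, while $\|b\|$ is a constant. Therefore
\[
\beta_n/L-1\leq\|b\|\leq L\alpha_n+1.
\]
Thus $\beta_n/\alpha_n\leq L^2+2L$ for every even $n$, a contradiction.
\end{proof}

\subsection{The sharp representation theorem}
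We say that $\M$ satisfies \eqref{eq:Cq}, for $q\in[2,\infty]$, if that inequality holds for all $v,w\in\M$. For $q=\infty$ the left-hand side is $2\max\{|v|,|w|\}^2$, and the condition holds in every module. For $q<\infty$ it implies uniform convexity, since it gives $|\frac{u+u'}2|^q+|\frac{u-u'}2|^q\leq1$ whenever $|u|,|u'|\leq1$.

Let $T$ be any set, and let $C_{st}=C_{ts}\in\Sigma$ be given for distinct $s,t\in T$. Denote by $G_x$ the graph on $T$ in which $s$ and $t$ are adjacent exactly when $x\in C_{st}$. The norms in the next lemma interpolate between the Euclidean norm and a combinatorial norm of $G_x$.

\begin{lemma}\label{lem:graph}
For every $q\in(2,\infty)$ there is a normed module satisfying \eqref{eq:Cq}, generated by elements $(v_t)_{t\in T}$, with the following property. If $F\subseteq T$ has $n$ elements, then for every choice of signs and a.e.\ $x$,
\[
\Big|\sum_{t\in F}\pm v_t\Big|(x)\ \begin{cases}=n^{1/2}&\text{if $F$ is a clique of }G_x,\\ \leq n^{1/q}&\text{if $F$ is an independent set of }G_x.\end{cases}
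\]
\end{lemma}
\begin{proof}
Let $\theta:=1-2/q$. For a graph $G$ on $T$, let $W$ be the convex set of finitely supported $c\colon T\to[0,1]$ such that $\sum_{t\in S}c_t\leq1$ for every independent set $S$. For finitely supported $a\colon T\to\R$, define the norm
\[
\|a\|_G:=\sup_{c\in W}\Big(\sum_tc_t^\theta a_t^2\Big)^{1/2}\leq\|a\|_{\ell^2}.
\]
Let $|a|=\chi_F$. If $F$ is a clique, then $\chi_F\in W$, so $\|a\|_G=n^{1/2}$. If $F$ is independent, then H\"older's inequality gives $\sum_{t\in F}c_t^\theta\leq n^{1-\theta}$, so $\|a\|_G\leq n^{1/q}$.

For $c,c'\in W$ and $\lambda\in[0,1]$, we have $c'':=\lambda c+(1-\lambda)c'\in W$. Hence
\[
\|a+b\|_G^2+\|a-b\|_G^2\geq2\sum_t(c''_t)^\theta(a_t^2+b_t^2)\geq2\lambda^\theta\sum_tc_t^\theta a_t^2+2(1-\lambda)^\theta\sum_t(c'_t)^\theta b_t^2.
\]
The supremum of the right-hand side over $c$, $c'$ and $\lambda$ is $2(\|a\|_G^q+\|b\|_G^q)^{2/q}$. So $\|\cdot\|_G$ satisfies \eqref{eq:Cq}.

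The value $\|a\|_G$ depends only on the restriction of $G$ to the support of $a$. Therefore $|a|(x):=\|a(x)\|_{G_x}$ is measurable for every $a$ in the free $L^0(\mm)$-module with basis $(v_t)_{t\in T}$. The completion of this module has the required properties.
\end{proof}

\begin{theorem}[Sharp representation theorem]\label{thm:main}
Let $\kappa$ be a cardinal and $q\in[2,\infty]$. The following are equivalent:
\begin{itemize}
\item[\rm i)] Every normed $L^0(\mm)$-module that has at most $\kappa$ generators and satisfies \eqref{eq:Cq} is representable.
\item[\rm ii)] Every such module has a bi-Lipschitz embedding into $L^0(\mm;\B)$ for some Banach space $\B$.
\item[\rm iii)] $\kappa\leq\aleph_0$, or $q=2$, or $\mm$ is purely atomic.
\end{itemize}
\end{theorem}
\begin{proof}
The implication i)$\Rightarrow$ii) is trivial.

ii)$\Rightarrow$iii). Suppose that iii) fails. We may assume $q<\infty$. Fix a coin-tossing system and a set $T\subseteq\{0,1\}^\N$ of cardinality $\aleph_1$. Apply Lemma \ref{lem:graph} with
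\[
C_{st}:=\{\xi_{\Delta(s,t)}=1\}.
\]
A comb is a clique on the cell where all $\xi_{l_i}$ equal $1$, and it is independent on the cell where all of them equal $0$. Proposition \ref{prop:obstruction}, with $\alpha_n=n^{1/q}$ and $\beta_n=n^{1/2}$, shows that ii) fails.

iii)$\Rightarrow$i). The case $\kappa\leq\aleph_0$ is \cite[Theorem 4.13]{DMLP}, or Proposition \ref{prop:countable}. In the other two cases it suffices, by Theorem \ref{thm:char}, to find an isometric embedding.

Let $\mm$ be purely atomic, with atoms $A_n$. Each $\chi_{A_n}\M$ is a Banach space; let $\B$ be their $\ell^1$-sum. Define $Jv$ on $A_n$ to be the constant $\chi_{A_n}v\in\B$. Then $J$ is an isometric embedding.

Let $q=2$. Applying $(C_2)$ to $(v,w)$ and to $(v+w,v-w)$ gives the parallelogram identity. So $\M$ has an $L^0(\mm)$-bilinear pointwise scalar product \cite[\S1.2]{Gigli}. Choose a maximal family $(u_i)_{i\in I}$ of non-zero, pairwise orthogonal elements whose pointwise norms are characteristic functions. For $v\in\M$, Bessel's inequality $\sum_{i\in F}\langle v,u_i\rangle^2\leq|v|^2$ holds for all finite $F$. By $\sigma$-finiteness, only countably many $\langle v,u_i\rangle$ are non-zero. The element $v-\sum_i\langle v,u_i\rangle u_i$ is orthogonal to every $u_i$, so it vanishes by maximality. Thus $v\mapsto(\langle v,u_i\rangle)_i$ is an isometric embedding into $L^0(\mm;\ell^2(I))$.
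\end{proof}

\begin{remark}
Representability is not even preserved by small perturbations of a Hilbert module. With $T$ and $G_x$ as in the proof above, renorm $L^0(\mm;\ell^2(T))$ by $(\|a\|_{\ell^2}^2+\eps\|a\|_{G_x}^2)^{1/2}$. The norm of $v_s-v_t$ is then $(2+2\eps)^{1/2}$ on one cell of the comb $s,t$, and at most $(2+2^{2/q}\eps)^{1/2}$ on the other. Given an isometric embedding $J$, approximate each $Jv_t$ by a constant within less than a quarter of this gap, on a set of positive $\mu$-measure. Lemma \ref{lem:comb} with $n=2$ then gives a contradiction.
\end{remark}

\subsection{Scalarly measurable sections}
Let $L^0_w(\mm;\B)$ be the module of maps $s\colon\X\to\B$ such that $\eta\circ s$ is measurable for all $\eta\in\B'$. We identify $s$ and $s'$ if $\eta\circ s=\eta\circ s'$ a.e.\ for each $\eta$, and we set $|s|:=\esssup_{\|\eta\|\leq1}|\eta\circ s|$. This module contains $L^0(\mm;\B)$ isometrically, and the two coincide when $\B$ is separable.

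We use Fremlin's subsequence theorem (\cite{Fremlin75}, \cite[\S463]{Fremlin}). It states that on a complete perfect probability space, such as a Radon one, every sequence of measurable functions has either an a.e.\ convergent subsequence or a subsequence without measurable pointwise cluster points. As the unit ball of $\B'$ is weakly$^*$ compact, the second alternative is impossible for functions $\eta\circ s$ with $\|\eta\|\leq1$. Hence, for a Radon probability measure $\mu\ll\mm$ and $s\in L^0_w(\mm;\B)$,
\begin{equation}\label{eq:compact}
\{\eta\circ s:\|\eta\|\leq1\}\ \text{ is relatively compact in }L^0(\mu).
\end{equation}

\begin{theorem}\label{thm:scalar}
Let $\mm$ be the completion of a $\sigma$-finite Borel measure on a Polish space, and assume that it is not purely atomic. For every $q\in(2,\infty)$ there is a normed module satisfying \eqref{eq:Cq} that has no bi-Lipschitz embedding into $L^0_w(\mm;\B)$, for any Banach space $\B$.
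\end{theorem}
\begin{proof}
\textsc{Step 1.} Fix a coin-tossing system. Let $\mathcal K$ be the set of non-empty compact subsets of $L^0(\mu)$. For $K\in\mathcal K$, put
\[
H_K:=\big\{(|f_1+\dots+f_n|-r)^+\wedge1\;:\;n,r\in\N,\ f_1,\dots,f_n\in K\big\}\setminus\{0\}.
\]
We claim that there is $D_K\in\Sigma$ with
\begin{equation}\label{eq:DK}
\mu(D_K)\leq\tfrac12,\qquad\int_{D_K}h\,\d\mu>0\quad\text{for every }h\in H_K.
\end{equation}
The set $H_K$ is a union of compact sets $H_j\subseteq L^1(\mu)$, $j\geq1$, and $\int h\,\d\mu$ is bounded away from $0$ on each $H_j$. Let $D_{j,k}:=\{\xi_k=\dots=\xi_{k+j}=1\}$. As $k\to\infty$, we have $\chi_{D_{j,k}}\to2^{-j-1}$ weakly$^*$ in $L^\infty(\mu)$, hence uniformly on $H_j$. So there is $k_j$ with $\int_{D_{j,k_j}}h\,\d\mu>0$ for all $h\in H_j$. The set $D_K:=\bigcup_jD_{j,k_j}$ satisfies \eqref{eq:DK}.

\textsc{Step 2.} Well-order $\mathcal K$ and let $T:=\N^{\mathcal K}$. For distinct $s,t\in T$, let $\Delta(s,t)$ be the least $K$ with $s(K)\neq t(K)$. Let $\M$ be given by Lemma \ref{lem:graph} with $C_{st}:=\X\setminus D_{\Delta(s,t)}$.

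Suppose that $J\colon\M\to L^0_w(\mm;\B)$ satisfies \eqref{eq:bilip}. Choose $L$ such that $A:=\{g\leq L\}$ has $\mu(A)>1/2$. For $t\in T$, let $K_t$ be the closure in $L^0(\mu)$ of $\{\chi_A\,\eta\circ Jv_t:\|\eta\|\leq1\}$. By \eqref{eq:compact}, $K_t\in\mathcal K$.

There are $K\in\mathcal K$ and a function $u\colon\{K'\in\mathcal K:K'<K\}\to\N$ such that
\[
Y(K,u):=\{t(K):t\in T\text{ extends }u\text{ and }K_t=K\}
\]
is infinite. Otherwise we could define $t\in T$ by transfinite recursion so that $t(K)\notin Y(K,t|_{<K})$ for every $K$, which is absurd for $K=K_t$.

\textsc{Step 3.} Choose $n,r\in\N$ with $Ln^{1/q}\leq r<n^{1/2}/L$. By Step 2, there are $t_1,\dots,t_n\in T$ with $K_{t_i}=K$ for all $i$ and $\Delta(t_i,t_j)=K$ for $i\neq j$. They form an independent set of $G_x$ for $x\in D_K$, and a clique for $x\notin D_K$. Hence $s:=\chi_AJ(\sum_iv_{t_i})$ satisfies $|s|\leq r$ on $D_K$ and $|s|>r$ on $A\setminus D_K$.

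Since $\mu(A\setminus D_K)>0$, there is $\eta$ with $\|\eta\|\leq1$ such that $h:=(|\eta\circ s|-r)^+\wedge1$ is non-zero in $L^1(\mu)$. The function $\eta\circ s$ is a sum of $n$ elements of $K$, so $h\in H_K$. But $h=0$ a.e.\ on $D_K$, contradicting \eqref{eq:DK}.
\end{proof}

\begin{remark}
Scalar measurability cannot be replaced by weak$^*$ measurability here. Let $\Omega:=\{\omega\in\M^*:|\omega|\leq1\}$. By the Hahn--Banach theorem for modules \cite[\S1.2]{Gigli}, $v\mapsto(\omega(v))_{\omega\in\Omega}$ embeds any $\M$ isometrically into the weakly$^*$ measurable maps with values in $\ell^\infty(\Omega)$. We identify a module with the space of \emph{all} such sections of a bundle only for duals (Theorem \ref{thm:dual}).
\end{remark}

\section{Duals and cotangent modules}\label{s:cot}

\subsection{The dual of a separable module}
Let $S$ be the countable set of non-empty finite binary strings. The dual of $L^0(\mm;\ell^1(S))$ is the module of families $h=(h_\sigma)_{\sigma\in S}$ in $L^0(\mm)$ such that $|h|:=\sup_\sigma|h_\sigma|$ is finite a.e.

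\begin{proposition}\label{prop:linfty}
If $\mm$ is not purely atomic, then $L^0(\mm;\ell^1)^*$ has no bi-Lipschitz embedding into any $L^0(\mm;\B)$.
\end{proposition}
\begin{proof}
Fix a coin-tossing system. For $t\in\{0,1\}^\N$, write $t\oplus\xi(x)$ for the coordinatewise sum modulo $2$ of $t$ and $(\xi_l(x))_l$. For a string $\sigma$ of length $k$, put $h_{t,\sigma}(x):=1$ if the first $k$ digits of $t\oplus\xi(x)$ form a string lexicographically less than or equal to $\sigma$. Otherwise put $h_{t,\sigma}(x):=0$. Let $h_t:=(h_{t,\sigma})_\sigma$.

Let $t_1,\dots,t_n$ be a comb, with $n$ even. Order the indices according to the lexicographic order of the points $t_i\oplus\xi(x)$. The sets $\{i:h_{t_i,\sigma}(x)=1\}$ are initial segments for this order, and every non-empty initial segment occurs. So $|\sum_i(-1)^ih_{t_i}|(x)$ is the largest absolute value of a partial sum of the signs, taken in this order.

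According to the value of $\xi_{l_i}(x)$, the index $i$ either precedes all larger indices or follows all of them. Hence on one cell the order is $1,2,\dots,n$, and the norm is $1$. On another cell the order is $1,3,\dots,n-1,n,n-2,\dots,2$, and the norm is $n/2$. Proposition \ref{prop:obstruction} applies.
\end{proof}

Thus, in the description of duals asked for in \cite[Problem 4.16]{DMLP}, the weakly$^*$ measurable sections of Theorem \ref{thm:dual} cannot be replaced by strongly measurable ones, whatever the ambient space.

\subsection{The cotangent bundle}
Let $(\X,{\sf d},\mm)$ be a metric measure space. For $f\in L^2(\mm)$, let ${\rm Ch}(f)$ be the infimum of $\liminf_j\int({\rm lip}\,u_j)^2\,\d\mm$ over all sequences of Lipschitz functions $u_j\to f$ in $L^2(\mm)$, where ${\rm lip}$ denotes the slope. The Sobolev space is $W^{1,2}(\X):=\{{\rm Ch}<\infty\}$. For $f$ in it, the minimal relaxed slope $|Df|$ satisfies ${\rm Ch}(f)=\int|Df|^2\,\d\mm$, and there are Lipschitz functions $u_j\to f$ with ${\rm lip}\,u_j\to|Df|$ in $L^2(\mm)$ \cite[\S4]{AGS}. The cotangent module $L^0({\rm T}^*\X)$ is generated by the image of a linear map $\d$ on $W^{1,2}(\X)$ with $|\d f|=|Df|$ \cite{Gigli}.

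By Theorem \ref{thm:quot}, the cotangent module is always the space of sections of a Borel quotient bundle. If $W^{1,2}(\X)$ is separable, it is also representable \cite{DMLP}. The following example shows that this can fail in general. Infinite products of intervals were used in \cite{ACM} to construct non-reflexive Sobolev spaces.

\begin{theorem}\label{thm:cot}
There is a compact set $\X\subseteq\ell^1$, carrying a probability measure $\mm$, such that $L^0({\rm T}^*\X)$ has no bi-Lipschitz embedding into any $L^0(\mm;\B)$. In particular, it is not representable.
\end{theorem}
\begin{proof}
Choose $c_\sigma>0$ with $\sum_{\sigma\in S}c_\sigma<\infty$. Let $\X:=\{0,1\}^\N\times\prod_{\sigma\in S}[0,c_\sigma]$, with the distance
\[
{\sf d}\big((z,y),(z',y')\big):=\sum_l2^{-l}|z_l-z'_l|+\sum_\sigma|y_\sigma-y'_\sigma|.
\]
This space is isometric to a compact subset of $\ell^1$. Let $\mm$ be the product of the uniform probability measures on the factors. We obtain a coin-tossing system by taking $\mu:=\mm$ and $\xi_l:=z_l$, with $\mathcal A_k$ generated by $y$ and by the $z_l$ with $l<k$.

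For a uniformly bounded family $h=(h_\sigma)_\sigma$ of locally constant functions on $\{0,1\}^\N$, define
\[
f_h(z,y):=\sum_\sigma h_\sigma(z)\,y_\sigma.
\]
We claim that $f_h\in W^{1,2}(\X)$ and $|Df_h|=|h|$. The finite partial sums are Lipschitz, have slope at most $|h|$, and converge uniformly to $f_h$. So ${\rm Ch}(f_h)\leq\int|h|^2\,\d\mm$.

Now take Lipschitz functions $u_j\to f_h$ with ${\rm lip}\,u_j\to|Df_h|$ in $L^2(\mm)$, and fix $\sigma$. By Fubini's theorem, $\partial u_j/\partial y_\sigma$ exists a.e., and its modulus is at most ${\rm lip}\,u_j$. These derivatives are bounded in $L^2(\mm)$, and integration by parts in $y_\sigma$ shows that they converge weakly to $h_\sigma$. Hence $|h_\sigma|\leq|Df_h|$ for all $\sigma$. Together with $\int|Df_h|^2\,\d\mm\leq\int|h|^2\,\d\mm$, this proves the claim.

The families $h_t$ from the proof of Proposition \ref{prop:linfty} are of this type. Put $v_t:=\d f_{h_t}$. Since $h\mapsto\d f_h$ is linear, the claim gives $|\sum_i(-1)^iv_{t_i}|=|\sum_i(-1)^ih_{t_i}|$. So Proposition \ref{prop:obstruction} applies, with $\alpha_n=1$ and $\beta_n=n/2$.
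\end{proof}

\end{document}
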